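\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asser}{Assertion}

\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[Weak convergence in the soft topology]{Short proofs for limits
  in the soft topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Landim's soft topology describes limits of Markov chains whose brief
  excursions rule out Skorohod convergence. We give short,
  self-contained proofs of its two main theorems: the reduction of
  soft convergence to the convergence of the last visit processes, and
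  the criterion for the limit to be carried by c\`adl\`ag paths. The
  argument removes two hypotheses from the second theorem and yields a
  necessary and sufficient condition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A Markov chain on a large state space may spend nearly all its time in
a few wells. In a suitable time scale, the label of the occupied well
then behaves as a Markov chain on a much smaller set. This happens for
condensing zero-range processes \cite{bl2} and for random walks among
traps \cite{jlt1, jlt2}. Landim \cite{l1} constructed a topology in
which such labels converge, and proved two general theorems about
it. The purpose of this article is to prove both by a shorter route. We
start with the example which motivates them.

\smallskip\noindent{\bf 1. Zero-range processes.}  In the model of
\cite{bl2}, $N$ particles move on $L$ sites, and most of the time a
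single site holds almost all of them. Let $\bb X_N(t)$ be this site at
the rescaled time $t$, and set $\bb X_N(t)=N$ when there is no such
site. The process $\bb X_N$, called the order parameter, makes many
visits to $N$. Their total duration vanishes in the limit, but one
visit, however brief, keeps the path at a positive Skorohod distance
from all paths with values in $\{1,\dots,L\}$.

\smallskip\noindent{\bf 2. Ways around the excursions.}  Beltr\'an and
Landim \cite{bl1} modify the path, either by cutting the excursions
out, which gives the \emph{trace process}, or by replacing each of them
with the label of the well just left, which gives the \emph{last visit
  process}. We refer to \cite{l2} for a survey, and to \cite{kl} for
recent results on traces with countably many wells. One may instead
keep the path and weaken the mode of convergence. Convergence in
measure is used in \cite{jlt2}, and convergence of the
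finite-dimensional distributions in \cite{llm}.

The soft topology of \cite{l1}, applied in \cite{ls} to non-reversible
walks in a potential field, is of this second kind. It is defined on a
space $E$ of paths with values in $\{1,2,\dots,\infty\}$, modeled on
the sample functions of chains with instantaneous states \cite{c,
  f}. If $\mf R_m x$ is the last visit path of $x$ for the set
$\{1,\dots,m\}$, then $x_n$ converges softly to $x$ when each $\mf R_m
x_n$ converges to $\mf R_m x$ in the Skorohod topology.

\smallskip\noindent{\bf 3. The two theorems.}  The first main result of
\cite{l1}, Theorem 4.1 there, lifts this description to probability
measures: $P_n\to P$ if and only if $P_n\circ \mf R_m^{-1}\to P\circ
\mf R_m^{-1}$ for all $m$. It is Theorem \ref{t1} below. The second
one, Theorem 4.2 there, concerns a set $E^*\subset E$ of paths which
come from c\`adl\`ag paths. It states that a limit of measures on $E^*$
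is carried by $E^*$, given bounds on the time spent at large states, on
the number of visits to each state, and on the holding times. It is
Corollary \ref{c1} below. We deduce it from Theorem \ref{t2}, which
gives a necessary and sufficient condition, does not count visits, and
does not ask the measures $P_n$ to be carried by $E^*$.

\smallskip\noindent{\bf 4. The proofs.}  There are three changes with
respect to \cite{l1}, which contains the only earlier proofs we know
of.

First, we read $(\mf R_m x)(t)$ at a time $s\le t$ such that $x(s)$ is
the only point of $\{1,\dots,m\}$ visited during $[s,t]$. This replaces
a definition by cases, and the properties of $\mf R_m$ then take a few
lines each.

Second, Theorem \ref{t1} is obtained from one inequality between
distances, Lemma \ref{l1}, applied to closed sets. The corresponding
step of \cite{l1} is already short, but it needs continuity lemmas for
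the maps between the Skorohod spaces and for their embeddings in $E$,
followed by an approximation of test functions. None of these is used
here.

The third change brings the largest saving. Let $h_m(x)$ be the infimum
of the lengths of the sojourns of $x$ at $m$, defined for \emph{every}
$x\in E$. Then $h_m(\mf R_\ell x)\to h_m(x)$, and $E^*$ consists of the
paths which spend no time at infinity and have all $h_m$ positive.
These two facts replace the four-part description of $E^*$, the proof
that it is a Borel set, and the passage of each part to the limit
\cite[Lemmas 3.2--3.4 and Corollary 3.5]{l1}.

The spaces and the metric are Landim's. So are the observation
\eqref{e1}, the statements of Assertions \ref{a1}--\ref{a3}, the
treatment of occupation times, and the ideas of using the decreasing
level sets of $\mf R_\ell x$ and the path $t\mapsto x(t+)$. All that we
need of this is proved below. Enclosing a closed set in closed
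cylinders is a classical device for countable products, and $h_m$ plays
the role of the modulus $w'$ of \cite[Section 12]{b} for a single
state.

The only result we quote is the portmanteau theorem \cite[Theorem
2.1]{b}: Borel probability measures $\mu_n$ on a metric space converge
weakly to $\mu$ if and only if $\limsup_n\mu_n(F)\le\mu(F)$ for all
closed sets $F$, or equivalently $\liminf_n\mu_n(G)\ge\mu(G)$ for all
open sets $G$.

\smallskip The plan is the following. Section \ref{sec2} defines the
soft topology and contains all that Theorem \ref{t1} requires. Section
\ref{sec3} characterizes $E^*$. The two theorems are proved in Section
\ref{sec4}, and Section \ref{sec5} returns to the order parameter.

\section{The space $E([0,T],S_{\mf d})$}
\label{sec2}

Write $S=\{1,2,\dots\}$, $S_m=\{1,\dots,m\}$ and $S_{\mf d}=S\cup\{\mf
d\}$, with $\mf d=\infty$. The distance $d(j,k)=|j^{-1}-k^{-1}|$ makes
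$S_{\mf d}$ compact, and the points of $S$ are isolated. A horizon
$T>0$ is fixed throughout, and $\Lambda$ is the set of increasing
homeomorphisms of $[0,T]$.

To avoid special cases at the origin, \emph{every path $x:[0,T]\to
  S_{\mf d}$ is extended by the value $1$ on $[-1,0)$}, and every
$\lambda\in\Lambda$ is extended by the identity. We write $x[s,t]$ for
the set $\{x(r): s\le r\le t\}$, and similarly for $x[s,t)$.

Let $D_m=D([0,T],S_m)$ be the space of c\`adl\`ag paths with values in
$S_m$, with the Skorohod metric
\begin{gather*}
d_S(y,z)\;=\;\inf_{\lambda\in\Lambda}\max\Big\{\sup_{0\le t\le T}
d\big(y(t),z(\lambda(t))\big)\,,\,\Vert\lambda\Vert^o\Big\}\;,\\
\Vert\lambda\Vert^o\;=\;\sup_{0\le s<t\le T}
\Big|\log\frac{\lambda(t)-\lambda(s)}{t-s}\Big|\;.
\end{gather*}
Clearly $d_S\le 1$. Distinct points of $S_m$ are more than $m^{-2}$
apart. Hence, for $y$, $z\in D_m$,
\begin{equation}
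\label{e1}
d_S(y,z)<\epsilon\le m^{-2}\quad\Longrightarrow\quad
y=z\circ\lambda\ \text{ for some $\lambda\in\Lambda$ with }
\Vert\lambda\Vert^o<\epsilon\;.
\end{equation}

\begin{definition}
\label{d1}
A measurable path $x$ belongs to $\bb E$ if, at every $t$, $x(s)$ has
at most one cluster point in $S$ as $s\uparrow t$, and no cluster point
in $S$ other than $x(t)$ as $s\downarrow t$.

It belongs to $E=E([0,T],S_{\mf d})$ if, in addition, $x(0)\in S$ and,
whenever $x(t)=\mf d$, the time $\sigma=\sigma_\infty(t)=\sup\{s\le t:
x(s)\in S\}$ satisfies $\sigma>0$ and $x(\sigma)=x(\sigma-)=\mf d$.
\end{definition}

Since $S_{\mf d}$ is compact, the two conditions which define $\bb E$
are the existence of soft left-limits and the soft right-continuity of
\cite{l1}. Note that $D_m\subset E$. As $S_m$ is finite, for $x\in\bb
E$, $m\ge1$, $t\in[0,T]$ and all small enough $\delta>0$,
\begin{gather}
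\label{e2}
x[t-\delta,t)\cap S_m\ \text{ has at most one element}\;,\\
\label{e3}
x[t,t+\delta]\cap S_m\;\subset\;\{x(t)\}\quad\text{if } t<T\;.
\end{gather}

\begin{definition}
\label{d2}
Let $x\in\bb E$ and $-1\le s\le t\le T$. We call $s$ an
\emph{$m$-anchor} of $t$ if $x[s,t]\cap S_m=\{x(s)\}$. In this case we
set $(\mf R_m x)(t)=x(s)$.
\end{definition}

Anchors exist. Indeed, let $\tau=\sup\{s\le t: x(s)\in S_m\}$. If
$x(\tau)\in S_m$, then $\tau$ is an anchor. Otherwise $x$ avoids $S_m$
on $[\tau,t]$ and visits it at times $s<\tau$ arbitrarily close to
$\tau$. By \eqref{e2}, those close enough to $\tau$ are anchors.

The sets $x[r,t]\cap S_m$, $r\le t$, are nested, so that $\{x(s)\}$ is
the smallest non-empty one. Thus $x(s)$ does not depend on the anchor,
and
\begin{equation}
\label{e4}
(\mf R_m x)(t)\;\in\; x[r,t]\quad\text{whenever $x[r,t]$ meets $S_m$}\;.
\end{equation}
The construction shows that $(\mf R_m x)(t)$ is $x(\tau)$ if this point
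lies in $S_m$, and the left cluster point of $x$ at $\tau$ which lies
in $S$ if not. In particular it is $1$ when $x[0,t]$ misses $S_m$. So
$\mf R_m$ is the last visit operator of \cite{l1}. Finally, an anchor
$s$ of $t$ is an anchor of each point of $[s,t]$, whence
\begin{equation}
\label{e5}
\mf R_m x\;=\;x(s)\ \text{ on $[s,t]$, if $s$ is an $m$-anchor of $t$}\;.
\end{equation}

\begin{asser}
\label{a1}
If $x\in\bb E$, then $\mf R_m x\in D_m$.
\end{asser}

\begin{proof}
By \eqref{e3}, an anchor of $t<T$ is an anchor of all points of
$[t,t+\delta]$, which gives right-continuity. If $x(s)\in S_m$ for some
$s\in[t-\delta,t)$, then by \eqref{e2} $s$ is an anchor of all points
of $[s,t)$. If there is no such $s$, an anchor of $t-\delta$ is an
anchor of all points of $[t-\delta,t)$. In both cases the left-limit at
$t$ exists.
\end{proof}

\begin{asser}
\label{a2}
If $x\in\bb E$, $\lambda\in\Lambda$ and $k\le m$, then $\mf
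R_k(x\circ\lambda)=(\mf R_k x)\circ\lambda$ and $\mf R_k\mf R_m x=\mf
R_k x$.
\end{asser}

\begin{proof}
The map $\lambda$ sends anchors for $x\circ\lambda$ to anchors for $x$,
which gives the first identity. Let $y=\mf R_m x$, and let $s$ be a
$k$-anchor of $t$ for $x$. Since $x(s)\in S_m$, \eqref{e4} yields
$y(s)=x(s)$ and $y[s,t]\subset x[s,t]$. Hence $s$ is also a $k$-anchor
of $t$ for $y$, and $(\mf R_k y)(t)=x(s)=(\mf R_k x)(t)$.
\end{proof}

\begin{asser}
\label{a3}
If $x\in E$, then $(\mf R_m x)(t)\to x(t)$ for every $t$, as
$m\to\infty$.
\end{asser}

\begin{proof}
If $x(t)\in S$, then $(\mf R_m x)(t)=x(t)$ for $m\ge x(t)$. Let
$x(t)=\mf d$ and $k\ge1$. By Definition \ref{d1}, there is a time $r$,
slightly smaller than $\sigma_\infty(t)$, such that $x(r)\in S$ and
$x>k$ on $[r,t]$. By \eqref{e4}, $(\mf R_m x)(t)>k$ for all $m\ge
x(r)$.
\end{proof}

The \emph{soft topology} on $E$ is the one given by
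\begin{equation*}
\mb d(x,y)\;=\;\sum_{m\ge1}2^{-m}\,d_m(x,y)\;,\qquad
d_m(x,y)\;=\;d_S(\mf R_m x,\mf R_m y)\;.
\end{equation*}
By Assertions \ref{a1} and \ref{a3}, $\mb d$ is a metric. Each map $\mf
R_m:E\to D_m$ is continuous, because $d_m\le 2^m\,\mb d$. The next
lemma is an approximate converse of this bound.

\begin{lemma}
\label{l1}
If $x$, $y\in E$ and $d_m(x,y)<m^{-2}$, then $\mb d(x,y)\le
d_m(x,y)+2^{-m}$.
\end{lemma}

\begin{proof}
Let $d_m(x,y)<\epsilon\le m^{-2}$. By \eqref{e1}, $\mf R_m x=(\mf R_m
y)\circ\lambda$ with $\Vert\lambda\Vert^o<\epsilon$. Apply $\mf R_k$,
$k\le m$, to both sides. By Assertion \ref{a2}, $\mf R_k x=(\mf R_k
y)\circ\lambda$, so that $d_k(x,y)<\epsilon$. The terms with $k>m$
contribute at most $2^{-m}$ to $\mb d(x,y)$.
\end{proof}

\section{The space $E^*([0,T],S_{\mf d})$}
\label{sec3}

We attach two families of functionals to a measurable path $x$. The
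first consists of the occupation times
\begin{equation*}
g_m(x)\;=\;\int_0^T\mb 1\{x(s)\ge m\}\,ds\;,\quad m\in S_{\mf d}\;.
\end{equation*}
As $m\to\infty$, $g_m(x)$ decreases to $g_{\mf d}(x)$, the time spent
at $\mf d$. For $m\in S$, a \emph{sojourn} of $x$ at $m$ is a connected
component of $\{t\in[-1,T]: x(t)=m\}$. It is an interval, possibly
reduced to a point. Writing $|I|$ for the length of $I$, let
\begin{equation*}
h_m(x)\;=\;\inf\big\{\,|I| : I\text{ is a sojourn of $x$ at }m\,\big\}
\;\in\;[0,\infty]\;,
\end{equation*}
where $\inf\varnothing=\infty$.

\begin{lemma}
\label{l2}
Let $m\in S$, and let $f$ be $g_m$ or $h_m$. Then $f\circ\mf
R_\ell:E\to[0,\infty]$ is continuous for each $\ell$, and $f(\mf R_\ell
x)\to f(x)$ for each $x\in E$, as $\ell\to\infty$.
\end{lemma}

\begin{proof}
A time change with $\Vert\lambda\Vert^o<\epsilon$ multiplies the length
of each interval by a factor between $e^{-\epsilon}$ and
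$e^{\epsilon}$. By \eqref{e1}, $e^{-\epsilon}f(z)\le f(y)\le
e^{\epsilon}f(z)$ whenever $y$, $z\in D_\ell$ and
$d_S(y,z)<\epsilon\le\ell^{-2}$. This proves the continuity.

The convergence for $g_m$ follows from Assertion \ref{a3} by dominated
convergence. For $h_m$, let $A=\{x=m\}$ and $A_\ell=\{\mf R_\ell
x=m\}$, $\ell\ge m$. By definition, $t\in A_\ell$ if and only if
$x[s,t]\cap S_\ell=\{m\}$ for some $s\in A$, $s\le t$. Hence $A\subset
A_{\ell+1}\subset A_\ell$, and $\bigcap_\ell A_\ell=A$ by Assertion
\ref{a3}.

By \eqref{e5}, each component of $A_\ell$ meets $A$, and so contains a
component of $A$. Thus $h_m(\mf R_\ell x)\ge h_m(x)$. Conversely, let
$I$ be a component of $A$, and $I_\ell$ the component of $A_\ell$ which
contains it. The $I_\ell$ decrease to an interval which lies between
$I$ and $A$, that is, to $I$. Therefore $\limsup_\ell h_m(\mf R_\ell
x)\le\lim_\ell|I_\ell|=|I|$, and it remains to take the infimum over
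$I$.
\end{proof}

Let $D^*$ be the set of c\`adl\`ag paths $y:[0,T]\to S_{\mf d}$ with
$g_{\mf d}(y)=0$ and $y(T)=y(T-)$. Such a path visits $S$ at a dense
set of times, and the operator of \cite{l1} which records the last
visit to $S$ acts on it by
\begin{equation}
\label{e6}
(\mf R_\infty y)(t)\;=\;y(t)\ \text{ if } y(t)\in S\;,\qquad
(\mf R_\infty y)(t)\;=\;y(t-)\ \text{ if } y(t)=\mf d\;.
\end{equation}
Here $y(0-)=1$, according to our convention.

\begin{definition}
The space $E^*=E^*([0,T],S_{\mf d})$ consists of the paths of $E$ of
the form $\mf R_\infty y$, $y\in D^*$.
\end{definition}

\begin{proposition}
\label{p1}
A path $x\in E$ lies in $E^*$ if and only if $g_{\mf d}(x)=0$ and
$h_m(x)>0$ for all $m\in S$. In particular, $E^*$ is a Borel subset of
$E$.
\end{proposition}

\begin{proof}
The inequality $h_m(x)>0$ says that $\{x=m\}$ is a finite, possibly
empty, union of intervals of positive length.

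Let $x=\mf R_\infty y$, $y\in D^*$. The function $\mb 1\{y=m\}$ is
c\`adl\`ag and continuous at $T$, so that $\{y=m\}$ is such a union. By
\eqref{e6}, $\{x=m\}$ is obtained from it by adding some right
endpoints, and $\{x=\mf d\}\subset\{y=\mf d\}$. The conditions are
therefore necessary.

Assume now that they hold. If $m\in S$ is a cluster point of $x$ on one
side of $t$, then $x=m$ on an interval adjacent to $t$ on that side. If
there is no such $m$, $x$ tends to $\mf d$ on that side. So $x$ has
one-sided limits, and we may set $y(t)=x(t+)$ for $t<T$, and
$y(T)=x(T)$. For each $m\in S$, the sets $\{y=m\}$ and $\{x=m\}$ differ
by finitely many points. Hence $y$ has the same one-sided limits as
$x$, it is c\`adl\`ag, and $g_{\mf d}(y)=0$. If $y(t)\in S$, then
$x(t)=y(t)$ by Definition \ref{d1}. To conclude that $y\in D^*$ and
$x=\mf R_\infty y$, we only have to show that
\begin{equation*}
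x(t)\;=\;x(t-)\quad\text{if $t=T$ or $x(t+)=\mf d$}\;.
\end{equation*}
If $x(t)\in S$, the sojourn which contains $t$ has positive length and
does not extend to the right of $t$, so it extends to the left. If
$x(t)=\mf d$, then $\sigma_\infty(t)=t$ because $g_{\mf d}(x)=0$, and
$x(t-)=\mf d$ because $x\in E$.

The last statement follows, since $g_m$, $h_m$ and $g_{\mf d}=\lim_m
g_m$ are Borel functions on $E$ by Lemma \ref{l2}.
\end{proof}

\section{Weak convergence of probability measures}
\label{sec4}

In this section $P_n$, $n\ge1$, and $P$ are Borel probability measures
on $(E,\mb d)$.

\begin{theorem}
\label{t1}
The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $P_n\to P$ weakly in the soft topology;
\item[{\rm (ii)}] $P_n\circ\mf R_m^{-1}\to P\circ\mf R_m^{-1}$ weakly
  in $(D_m,d_S)$ for every $m\ge1$;
\item[{\rm (iii)}] The convergence in {\rm (ii)} holds for infinitely
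  many $m$.
\end{itemize}
\end{theorem}

\begin{proof}
As $\mf R_m$ is continuous, (i) implies (ii), which implies (iii).
Assume (iii). Let $F\subset E$ be closed and non-empty, and let $C_m$
be the closure of $\mf R_m F$ in $D_m$. If $\mf R_m x\in C_m$, then
$\inf_{y\in F}d_m(x,y)=0$, and Lemma \ref{l1} gives $\mb d(x,F)\le
2^{-m}$. Thus, for each $m$ as in (iii),
\begin{equation*}
\limsup_{n\to\infty}P_n[F]\;\le\;
\limsup_{n\to\infty}P_n[\mf R_m x\in C_m]\;\le\;
P[\mf R_m x\in C_m]\;\le\;P\big[\mb d(x,F)\le 2^{-m}\big]\;.
\end{equation*}
The right hand side decreases to $P[F]$ as $m\to\infty$, and (i)
follows from the portmanteau theorem.
\end{proof}

\begin{theorem}
\label{t2}
Suppose that $P_n\to P$ weakly in the soft topology. Then
\begin{gather}
\label{e7}
\lim_{m\to\infty}\limsup_{\ell\to\infty}\limsup_{n\to\infty}
E_{P_n}\big[g_m(\mf R_\ell x)\big]\;=\;E_P[g_{\mf d}]\;,\\
\label{e8}
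\lim_{\epsilon\downarrow0}\limsup_{\ell\to\infty}\limsup_{n\to\infty}
P_n\big[h_m(\mf R_\ell x)<\epsilon\big]\;=\;P[h_m=0]\;,\quad m\in S\;.
\end{gather}
Consequently, $P[E^*]=1$ if and only if all these limits vanish.
\end{theorem}

\begin{proof}
Let $f$ be $g_m$ or $h_m$, $m\in S$. By Lemma \ref{l2}, the law of
$f\circ\mf R_\ell$ under $P_n$ converges weakly, as $n\to\infty$ and
then $\ell\to\infty$, to the law of $f$ under $P$. Since $0\le g_m\le
T$, the double limit in \eqref{e7} is $E_P[g_m]$, which decreases to
$E_P[g_{\mf d}]$. By the portmanteau theorem, used once in $n$ and once
in $\ell$, the double upper limit in \eqref{e8} lies between
$P[h_m<\epsilon]$ and $P[h_m\le\epsilon]$. Both tend to $P[h_m=0]$. The
last statement is now Proposition \ref{p1}.
\end{proof}

To recover the formulation of \cite[Theorem 4.2]{l1}, for $y\in D_\ell$
let $\mf N_m(y)$ be the number of maximal subintervals of $[0,T]$ on
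which $y=m$, and let $T_{m,k}(y)$, $1\le k\le\mf N_m(y)$, be their
lengths. The last length is $0$ if $y$ jumps to $m$ at time $T$.

\begin{corollary}
\label{c1}
Suppose that $P_n\to P$ weakly in the soft topology, that
\begin{equation}
\label{e9}
\lim_{m\to\infty}\limsup_{\ell\to\infty}\limsup_{n\to\infty}
E_{P_n}\Big[\int_0^T\mb 1\{(\mf R_\ell x)(s)\ge m\}\,ds\Big]\;=\;0\;,
\end{equation}
and that, for each $m\ge1$,
\begin{equation}
\label{e10}
\lim_{\epsilon\downarrow0}\limsup_{\ell\to\infty}\limsup_{n\to\infty}
P_n\big[\,T_{m,k}(\mf R_\ell x)<\epsilon\text{ for some }
k\le\mf N_m(\mf R_\ell x)\,\big]\;=\;0\;.
\end{equation}
Then $P[E^*]=1$.
\end{corollary}

\begin{proof}
By \eqref{e9}, the limit \eqref{e7} vanishes. A sojourn of $\mf R_\ell
x$ which meets $[-1,0)$ has length at least $1$, and the length of any
other sojourn at $m$ is one of the $T_{m,k}(\mf R_\ell x)$. For
$\epsilon\le1$, the event in \eqref{e8} is thus contained in the one in
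\eqref{e10}, and the limits \eqref{e8} vanish as well.
\end{proof}

\begin{remark}
Conditions \eqref{e9} and \eqref{e10} are hypotheses {\rm (a)} and {\rm
  (c)} of \cite[Theorem 4.2]{l1}. That theorem also assumes that
$P_n[E^*]=1$ and, in its hypothesis {\rm (b)}, a tightness condition on
$\mf N_m(\mf R_\ell x)$. Neither was used.
\end{remark}

\section{Applications}
\label{sec5}

We return to the order parameter of the introduction. Fix $L\ge1$. Let
$\bb X_N$, $N>L$, be random c\`adl\`ag paths with values in
$S_L\cup\{N\}$, and let $\bb X$ be one with values in $S_L$. On $D_N$
we have $d_m=d_S$ for all $m\ge N$, so that the inclusion $D_N\subset
E$ is continuous by Lemma \ref{l1}. These processes are therefore
random elements of $E$.

\begin{corollary}
\label{c2}
The process $\bb X_N$ converges in law to $\bb X$ in the soft topology
if and only if the last visit process $\mf R_L\bb X_N$ converges in law
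to $\bb X$ in the Skorohod topology.
\end{corollary}

\begin{proof}
For $L\le m<N$ we have $\mf R_m\bb X_N=\mf R_L\bb X_N$ and $\mf R_m\bb
X=\bb X$. As $D_L$ is a metric subspace of $D_m$, Theorem \ref{t1}
applies.
\end{proof}

This is the part of \cite[Theorem 5.1]{l1} which involves the soft
topology. The other part, the convergence of the last visit process, is
taken there from \cite{bl1}, and rests on \cite{bl2} in the case of the
zero-range process.

\begin{thebibliography}{99}

\bibitem{bl1} J. Beltr\'an, C. Landim: Tunneling and metastability of
  continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114
  (2010).

\bibitem{bl2} J. Beltr\'an, C. Landim: Metastability of reversible
  condensed zero range processes on a finite set. Probab. Theory
  Related Fields {\bf 152}, 781--807 (2012).

\bibitem{b} P. Billingsley: {\it Convergence of probability
    measures}. Second edition. Wiley, New York, 1999.

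\bibitem{c} K. L. Chung: {\it Markov chains with stationary transition
    probabilities}. Second edition. Springer, Berlin, 1967.

\bibitem{f} D. Freedman: {\it Markov chains}. Holden-Day, San
  Francisco, 1971.

\bibitem{jlt1} M. Jara, C. Landim, A. Teixeira: Quenched scaling limits
  of trap models. Ann. Probab. {\bf 39}, 176--223 (2011).

\bibitem{jlt2} M. Jara, C. Landim, A. Teixeira: Universality of trap
  models in the ergodic time scale. Ann. Probab. {\bf 42}, 2497--2557
  (2014).

\bibitem{kl} S. Kim, J. Lee: Metastability of interacting stochastic
  systems with countably many metastable states: beyond positive
  recurrence. arXiv:2609.02331 (2026).

\bibitem{l1} C. Landim: A topology for limits of Markov chains.
  Stochastic Process. Appl. {\bf 125}, 1058--1088 (2015). Statement
  numbers refer to arXiv:1310.3646.

\bibitem{l2} C. Landim: Metastable Markov chains. arXiv:1807.04144
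  (2018).

\bibitem{llm} C. Landim, M. Loulakis, M. Mourragui: Metastable Markov
  chains: from the convergence of the trace to the convergence of the
  finite-dimensional distributions. Electron. J. Probab. {\bf 23},
  no. 95, 1--34 (2018).

\bibitem{ls} C. Landim, I. Seo: Metastability of non-reversible random
  walks in a potential field, the Eyring--Kramers transition rate
  formula. arXiv:1605.01009 (2016).

\end{thebibliography}

\end{document}
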